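\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\Sol}{\mathcal S}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\diamondsuit$\medskip}

\title{Nash-Stampacchia equilibria on Hadamard manifolds:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krist\'aly's existence theorem for Nash-Stampacchia equilibria on Hadamard manifolds is proved by one application of Kakutani's theorem on a product of two Euclidean balls. The strategy and the subgradient are treated as separate unknowns, so that no acyclic sets, approximations or structure theory of convex sets are needed. The accompanying results on characterization, non-compact strategy sets, exponential stability and curvature rigidity also receive short proofs, with their original hypotheses and constants. An example on the product of two hyperbolic planes shows that the map used in the original existence proof may have non-acyclic values.

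\medskip
\noindent{\bf R\'esum\'e.} Le th\'eor\`eme d'existence de Krist\'aly pour les \'equilibres de Nash-Stampacchia est d\'eduit du th\'eor\`eme de Kakutani sur un produit de deux boules euclidiennes. On donne aussi des preuves courtes des r\'esultats de caract\'erisation, de stabilit\'e et de rigidit\'e qui l'accompagnent. Un exemple montre que l'application utilis\'ee dans la preuve originale peut avoir des valeurs non acycliques.
\end{abstract}

\tableofcontents

\section{Introduction}

Nash \cite{Nash} deduced the existence of equilibria from Kakutani's theorem in a few lines. The purpose of this paper is to show that an equally short argument is available for non-smooth games with curved strategy sets.

Consider $n$ players whose strategy sets $K_i$ are closed, geodesic convex subsets of Hadamard manifolds $M_i$, and whose losses $f_i$ are locally Lipschitz in their own variables. Following Krist\'aly \cite{Kri}, a point $p\in K=K_1\times\dots\times K_n$ is a {\it Nash-Stampacchia equilibrium} if there are partial Clarke subgradients $\xi^i\in\partial^i_Cf_i(p)$ such that
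\begin{equation}\label{NS}
\langle\xi^i,\exp_{p_i}^{-1}q_i\rangle\ge0\quad\mbox{for all } q_i\in K_i,\ i\in\{1,\dots,n\}.
\end{equation}
Put $F(p)=\partial^1_Cf_1(p)\times\dots\times\partial^n_Cf_n(p)$. The central result of \cite{Kri} says that {\it an equilibrium exists whenever $F$ is upper semicontinuous and either $K$ is compact or $F$ is coercive} \cite[Theorems 4.2 and 4.3]{Kri}. It comes with a characterization of the equilibria as the fixed points of
\begin{equation}\label{A}
A_\alpha(p)=P_K(\exp_p(-\alpha F(p))),\qquad\alpha>0,
\end{equation}
where $P_K$ is the metric projection, with a stability theorem, and with a rigidity theorem for the curvature \cite[Theorems 4.1, 4.4 and 5.1]{Kri}. We prove all five statements.

The difficulty in the existence theorem is that $F(p)$ is convex while $A_\alpha(p)$ need not be. It is absent for single-valued fields, which were treated by N\'emeth \cite{Nem}. In \cite{Kri} it is handled by Begle's homological fixed point theorem, the sets $A_\alpha(p)$ being declared acyclic because they are continuous images of convex sets. This step fails in general, see Example \ref{ex}. The theorem itself is also covered by the theory of set-valued variational inequalities of Li and Yao \cite[Theorems 3.6 and 3.10]{LY}, as extended by Li, Wang, L\'opez and Yao \cite[\S2.3]{LWLY}, whose account of it we follow. That theory allows more general manifolds. It works with weak poles in the relative interior of a locally convex set, and so its formulation already depends on the structure theorem for such sets.

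Our proof never forms the set $A_\alpha(p)$. In a global chart, where all tangent spaces are the same $\R^m$, we consider
$$
(x,v)\ \longmapsto\ \{P_K(\exp_x(-v))\}\times F(P_K(x)).
$$
The nonlinear maps now act on single points, and the convex sets $F(p)$ are left untouched. Thus Kakutani's theorem applies as it stands, and a fixed point is an equilibrium together with its subgradient. Doubling the unknown is a classical device in linear spaces, see Debreu \cite{Deb}, Saigal \cite{Sai}, and Chan and Pang \cite{CP}. Our observation is that it needs linearity only in the fibres of the tangent bundle, once $P_K$ is used to retract a coordinate ball onto $K$. The passage to non-compact sets is the usual truncation of Hartman and Stampacchia \cite{HS}, as in \cite{Kri,Nem}.

For stability, one convexity inequality gives both the rate of convergence and the invariance of $K$. It replaces the Rauch-type comparison, the calculus of normal cones and the viability theorem used in \cite{Kri}. For rigidity, we keep the configuration of geodesics from \cite{Kri} and conclude by the Jacobi equation.

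In \S\ref{prel} we list the textbook facts that we use and derive from them the properties of $P_K$. The main results are proved in \S\ref{main}. The last two sections, on which \S\ref{main} does not depend, contain the rigidity theorem and the example. No result of \cite{Kri}, \cite{LY} or \cite{Nem} is used in the proofs.

\section{Preliminaries: convexity, metric projections and set-valued fields}\label{prel}

\noindent 2.1. {\bf Hadamard manifolds.} Let $M$ be an $m$-dimensional Hadamard manifold, i.e., a complete, simply connected Riemannian manifold of non-positive sectional curvature, with metric $\langle\cdot,\cdot\rangle$ and distance $d$. Its closed bounded subsets are compact. We need two standard facts, see \cite[Chapter V]{Sak} and \cite[Proposition II.2.2]{BH}.
\begin{itemize}
\item[(G1)] The map $(p,v)\mapsto(p,\exp_pv)$ is a diffeomorphism $TM\to M\times M$. The function $d^2(p,q)=\|\exp_p^{-1}q\|^2$ is smooth, and its gradient in $p$ is $-2\exp_p^{-1}q$.
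\item[(G2)] The function $t\mapsto d(\gamma(t),\sigma(t))$ is convex for any two geodesics $\gamma,\sigma$, constant ones included. Hence its square is convex as well.
\end{itemize}
In particular, $t\mapsto d^2(\exp_p tu,\exp_q tw)$ lies above its tangent line at $0$. At $t=1$ this reads
\begin{equation}\label{tangent}
d^2(\exp_pu,\exp_qw)\ge d^2(p,q)-2\langle u,\exp_p^{-1}q\rangle-2\langle w,\exp_q^{-1}p\rangle .
\end{equation}

\medskip
\noindent 2.2. {\bf Metric projections.} A set $K\subset M$ is {\it geodesic convex} if it contains the geodesic segment between any two of its points. Let $d_K(x)=\inf_{q\in K}d(x,q)$. The following properties are classical; we include their proof.

\begin{proposition}\label{proj}
Let $K\subset M$ be non-empty, closed and geodesic convex.
\begin{itemize}
\item[\rm(i)] A point $p\in K$ is nearest to $x\in M$ if and only if $\langle\exp_p^{-1}x,\exp_p^{-1}q\rangle\le0$ for all $q\in K$.
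\item[\rm(ii)] Each $x\in M$ has a unique nearest point $P_K(x)\in K$, and $P_K$ is $1$-Lipschitz.
\item[\rm(iii)] The $1$-Lipschitz function $d_K$ is convex along geodesics.
\end{itemize}
\end{proposition}

\pf (i) Let $\sigma:[0,1]\to K$ be the geodesic from $p$ to $q$. The convex function $d^2(x,\sigma(t))$ is minimal at $t=0$ if and only if its derivative there, $-2\langle\exp_p^{-1}x,\exp_p^{-1}q\rangle$, is non-negative.

(ii) Nearest points exist by compactness. Let $p,q\in K$ be nearest to $x,y$, respectively. By (i) and (\ref{tangent}) with $u=\exp_p^{-1}x$ and $w=\exp_q^{-1}y$, we have $d(x,y)\ge d(p,q)$. The case $x=y$ gives uniqueness.

(iii) Let $\gamma,\sigma:[0,1]\to M$ be the geodesics from $x$ to $y$ and from $P_K(x)$ to $P_K(y)$. By (G2), $d_K(\gamma(t))\le d(\gamma(t),\sigma(t))\le(1-t)d_K(x)+t\,d_K(y)$. \epf

\noindent 2.3. {\bf Set-valued fields and games.} By a {\it field} on $K$ we mean a map $F$ assigning to each $p\in K$ a non-empty, compact, convex set $F(p)\subset T_pM$. It is {\it upper semicontinuous} if $\{p\in K:F(p)\subset O\}$ is open in $K$ for every open set $O\subset TM$. We write
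$$
\Sol(F,K)=\{p\in K:\ \mbox{there is }\xi\in F(p)\mbox{ with }\langle\xi,\exp_p^{-1}q\rangle\ge0\mbox{ for all }q\in K\}.
$$

The games of \cite{Kri} are a special case. Let $M_i$ be finite-dimensional Hadamard manifolds, $K_i\subset M_i$ non-empty, closed, geodesic convex sets, and $U_i\supset K_i$ open sets. Assume that $f_i(\cdot,p_{-i})$ is locally Lipschitz on $U_i$ for every profile $p_{-i}$ of the other players. Its Clarke subdifferential $\partial_C^if_i(p)$ at $p_i$ is, in a chart, the usual generalized gradient \cite[Chapter 2]{Cla}, and we regard it as a subset of $T_{p_i}M_i$ by means of the metric. It is non-empty, compact and convex, and it is a singleton if $f_i(\cdot,p_{-i})$ is of class $C^1$. Thus
$$
\partial_C^\Delta f=\partial_C^1f_1\times\dots\times\partial_C^nf_n
$$
is a field on the closed, geodesic convex subset $K=\prod K_i$ of the Hadamard manifold $M=\prod M_i$. Since $\langle\xi,\exp_p^{-1}q\rangle=\sum_i\langle\xi^i,\exp_{p_i}^{-1}q_i\rangle$, the set of Nash-Stampacchia equilibria is
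\begin{equation}\label{game}
\Sol_{NS}(f,K)=\Sol(\partial_C^\Delta f,K).
\end{equation}
Indeed, one inclusion follows by adding the inequalities (\ref{NS}), and the other by taking $q=(q_i,p_{-i})$.

Our only topological tool is the following.

\begin{proposition}[Kakutani \cite{Kak}]\label{kak}
Let $D\subset\R^N$ be non-empty, compact and convex. If $\Phi:D\to2^D$ has a closed graph and non-empty convex values, then $z\in\Phi(z)$ for some $z\in D$.
\end{proposition}

\section{Nash-Stampacchia equilibria: characterization, existence and stability}\label{main}

In this section $M$ is a finite-dimensional Hadamard manifold, $K\subset M$ is non-empty, closed and geodesic convex, $F$ is a field on $K$, and $A_\alpha$ is defined by (\ref{A}). By (\ref{game}), the choice $F=\partial_C^\Delta f$ in Theorems \ref{char}--\ref{stab} gives Theorems 4.1--4.4 of \cite{Kri}, in the same order.

\medskip
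\noindent 3.1. {\bf Equilibria as fixed points.}

\begin{theorem}\label{char}
For every $p\in K$ and $\alpha>0$, we have $p\in\Sol(F,K)$ if and only if $p\in A_\alpha(p)$.
\end{theorem}

\pf For each $\xi\in T_pM$, Proposition \ref{proj}(i) with $x=\exp_p(-\alpha\xi)$ gives
\begin{equation}\label{equiv}
p=P_K(\exp_p(-\alpha\xi))\iff\langle\xi,\exp_p^{-1}q\rangle\ge0\ \mbox{ for all }q\in K.
\end{equation}
Now let $\xi$ range over $F(p)$. \epf

\noindent 3.2. {\bf Existence; compact case.}

\begin{theorem}\label{compact}
If $K$ is compact and $F$ is upper semicontinuous, then $\Sol(F,K)\ne\emptyset$.
\end{theorem}

\pf By (G1), $M$ has a global chart. Use it to identify $M$ with $\R^m$ and $TM$ with $\R^m\times\R^m$; the maps $\exp$ and $P_K$ keep their Riemannian meaning. The identification is linear on each tangent space, so $F$ becomes an upper semicontinuous map from $K$ to the non-empty compact convex subsets of $\R^m$. Such a map is locally bounded and has a closed graph. As $K$ is compact, some closed Euclidean ball $B\subset\R^m$ contains $K$ and all the sets $F(p)$. Define $\Phi:B\times B\to2^{B\times B}$ by
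$$
\Phi(x,v)=\{P_K(\exp_x(-v))\}\times F(P_K(x)).
$$
The values of $\Phi$ are non-empty and convex. Its graph is closed, since that of $F$ is closed and $\exp$ and $P_K$ are continuous. Proposition \ref{kak} gives a pair $(p,\xi)$ with
$$
p=P_K(\exp_p(-\xi)),\qquad \xi\in F(P_K(p)).
$$
The first relation shows that $p\in K$, so the second one reads $\xi\in F(p)$. By (\ref{equiv}), $p\in\Sol(F,K)$. \epf

\noindent 3.3. {\bf Existence; non-compact case.} For $p_0\in K$, the coercivity hypothesis of \cite{Kri} is as follows.

\medskip
\noindent$(H_{p_0})$\quad There is $\xi_0\in F(p_0)$ such that
$$
L_{p_0}=\limsup_{p\in K,\ d(p,p_0)\to\infty}\frac{\sup_{\xi\in F(p)}\langle\xi,\exp_p^{-1}p_0\rangle+\langle\xi_0,\exp_{p_0}^{-1}p\rangle}{d(p,p_0)}<-\|\xi_0\|.
$$

\begin{theorem}\label{noncompact}
If $F$ is upper semicontinuous and $(H_{p_0})$ holds for some $p_0\in K$, then $\Sol(F,K)\neq\emptyset$.
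\end{theorem}

\pf By $(H_{p_0})$ and the Cauchy-Schwarz inequality, there is $R>0$ such that
\begin{equation}\label{inward}
\langle\xi,\exp_p^{-1}p_0\rangle<0\quad\mbox{whenever }p\in K,\ d(p,p_0)\ge R,\ \xi\in F(p).
\end{equation}
The set $K_R=\{q\in K:d(q,p_0)\le R\}$ is compact and, by (G2), geodesic convex. Theorem \ref{compact} gives $p\in K_R$ and $\xi\in F(p)$ with $\langle\xi,\exp_p^{-1}z\rangle\ge0$ for all $z\in K_R$. Taking $z=p_0$, we see from (\ref{inward}) that $d(p,p_0)<R$. Hence, for any $q\in K$, we may take $z=\exp_p(\varepsilon\exp_p^{-1}q)$ with $\varepsilon>0$ small, and obtain $\langle\xi,\exp_p^{-1}q\rangle\ge0$. \epf

\noindent 3.4. {\bf Stability.} Let $F$ be single-valued. For $\alpha>0$ and $0<\rho<1$, consider the hypothesis

\medskip
\noindent$(H_K^{\alpha,\rho})$\quad $d\big(\exp_p(-\alpha F(p)),\exp_q(-\alpha F(q))\big)\le(1-\rho)\,d(p,q)$ for all $p,q\in K$.

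\medskip
\noindent Put $T=A_\alpha\circ P_K:M\to K$. The discrete and continuous dynamical systems starting at $p_0\in M$ are
$$
p_{k+1}=T(p_k)\qquad\mbox{and}\qquad\dot\eta(t)=\exp_{\eta(t)}^{-1}T(\eta(t)),\quad\eta(0)=p_0 .
$$

\begin{theorem}\label{stab}
If $(H_K^{\alpha,\rho})$ holds, then $\Sol(F,K)$ consists of a single point $\tilde p$. Moreover, for every $p_0\in M$:
\begin{itemize}
\item[\rm(i)] $d(p_k,\tilde p)\le\rho^{-1}(1-\rho)^k\,d(p_1,p_0)$ for all $k\ge0$;
\item[\rm(ii)] the orbit $\eta$ is defined on $[0,\infty)$, and for all $t\ge0$,
$$
d(\eta(t),\tilde p)\le e^{-\rho t}d(p_0,\tilde p),\qquad d_K(\eta(t))\le e^{-t}d_K(p_0).
$$
\end{itemize}
If $p_0\in K$, both orbits stay in $K$.
\end{theorem}

\pf Since $P_K$ is $1$-Lipschitz, $T$ is a $(1-\rho)$-contraction of $M$, and so it has a unique fixed point $\tilde p$. The maps $T$ and $A_\alpha$ have the same fixed points, whence $\Sol(F,K)=\{\tilde p\}$ by Theorem \ref{char}.

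(i) Combine $d(p_k,\tilde p)\le(1-\rho)^kd(p_0,\tilde p)$ with $d(p_0,\tilde p)\le d(p_0,p_1)+(1-\rho)d(p_0,\tilde p)$.

(ii) By (G1), the vector field $x\mapsto\exp_x^{-1}T(x)$ is locally Lipschitz, so there is a unique maximal $C^1$ orbit $\eta$. The geodesic from $\eta(t)$ to $T(\eta(t))$, parametrized on $[0,1]$, has initial velocity $\dot\eta(t)$. Its point at time $h$ is therefore within $o(h)$ of $\eta(t+h)$ as $h\to0^+$. For any non-empty, closed, geodesic convex set $C$, Proposition \ref{proj}(iii) now gives
$$
d_C(\eta(t+h))\le(1-h)\,d_C(\eta(t))+h\,d_C(T(\eta(t)))+o(h).
$$
Thus the upper right Dini derivative of the continuous function $u=d_C\circ\eta$ satisfies
$$
D^+u(t)\le d_C(T(\eta(t)))-u(t).
$$
For $C=\{\tilde p\}$ we get $D^+u\le-\rho u$, so $e^{\rho t}u(t)$ is non-increasing. For $C=K$ we get $D^+u\le-u$, so $e^tu(t)$ is non-increasing. These are the two estimates. The first one confines $\eta$ to a compact ball, so $\eta$ is defined for all $t\ge0$.

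The invariance of $K$ follows from $T(M)\subset K$ and from the second estimate. \epf

\begin{remark}\rm
(a) For the exponential attraction of $K$ in Euclidean spaces, see Xia and Wang \cite{XW}. Convexity of the distance is the usual tool for flows generated by non-expansive maps, see Ba\v c\'ak \cite{Bac}.

(b) It is left open in \cite[Remark 4.5]{Kri} whether $(H_K^{\alpha,\rho})$ implies $(H_{p_0})$ on Hadamard manifolds. It does, by a monotonicity estimate in the spirit of \cite{Nem99}. Indeed, (\ref{tangent}) with $q=p_0$, $u=-\alpha F(p)$ and $w=-\alpha F(p_0)$ yields
$$
\langle F(p),\exp_p^{-1}p_0\rangle+\langle F(p_0),\exp_{p_0}^{-1}p\rangle\le-\frac{\rho(2-\rho)}{2\alpha}\,d^2(p,p_0),
$$
so $L_{p_0}=-\infty$ for every $p_0\in K$.
\end{remark}

\section{Curvature rigidity: metric projections and Jacobi fields}

In an arbitrary complete Riemannian manifold, $K$ is called geodesic convex if any two of its points are joined by a unique minimizing geodesic and this geodesic lies in $K$. Here $P_K(x)$ denotes the set of points of $K$ nearest to $x$. The map $P_K$ is {\it non-expansive} if $d(p,q)\le d(x,y)$ for all $p\in P_K(x)$ and $q\in P_K(y)$. The set $K$ has the {\it obtuse-angle property} if, whenever $\gamma$ is the unique minimizing geodesic from $p\in K$ to $x$, the relation $p\in P_K(x)$ is equivalent to $\langle\dot\gamma(0),\dot\sigma(0)\rangle\le0$ for all geodesics $\sigma$ in $K$ starting at $p$.

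\begin{theorem}\label{rigid}
Let $M$ be the product of complete, simply connected Riemannian manifolds $M_1,\dots,M_n$. Then the conditions below are equivalent:
\begin{itemize}
\item[\rm(i)] every non-empty, closed, geodesic convex set $K\subset M$ has the obtuse-angle property and a non-expansive projection;
\item[\rm(ii)] every $M_i$ is a Hadamard manifold.
\end{itemize}
\end{theorem}

\pf If (ii) holds, then $M$ is a Hadamard manifold and Proposition \ref{proj} gives (i).

Assume (i). As in \cite{Kri} (see also \cite{KR}), we project onto a short geodesic. Let $V,W\in T_pM$ be orthonormal, and let $\kappa$ be the sectional curvature of their plane. Put $\sigma(t)=\exp_p(tV)$, let $W(t)$ be the parallel transport of $W$ along $\sigma$, and set $c(t,s)=\exp_{\sigma(t)}(sW(t))$. For small $\delta>0$, the set $K=\sigma([-\delta,\delta])$ is geodesic convex, and the geodesics $c(t,\cdot)|_{[0,\delta]}$, $|t|\le\delta$, are uniquely minimizing. They are orthogonal to $\sigma$, so the obtuse-angle property gives $\sigma(t)\in P_K(c(t,s))$. By non-expansiveness,
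$$
d(c(0,s),c(t,s))\ge|t|\qquad(|t|\le\delta,\ 0\le s\le\delta).
$$
Dividing by $|t|$ and letting $t\to0$, we find that the Jacobi field $J(s)=\partial_tc(0,s)$ satisfies $\|J(s)\|\ge1$. Since $J(0)=V$ and $J'(0)=W'(0)=0$, the Jacobi equation gives $\|J(s)\|^2=1-\kappa s^2+O(s^3)$. Hence $\kappa\le0$. Each $M_i$ is isometric to a totally geodesic slice of $M$, so its curvature is non-positive too. \epf

\section{An example}

We show that, under the hypotheses of \cite[Theorem 4.2]{Kri}, the values of $A_\alpha$ need not be acyclic. This explains why we work with $\Phi$ in the proof of Theorem \ref{compact}.

\begin{example}\label{ex}\rm
Let $\ell$ be a unit speed geodesic in the hyperbolic plane $\mathbf H^2$ of curvature $-1$, and let $o=\ell(0)$. Identify $T_o\mathbf H^2$ isometrically with $\R^2$ so that $\dot\ell(0)=(1,0)$. By the trigonometry of right triangles, the projection of $\exp_o(a,b)$ onto $\ell$ is $\ell(\varphi(a,b))$, where
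$$
\tanh\varphi(a,b)=a\,\frac{\tanh r}{r},\qquad r=\sqrt{a^2+b^2}.
$$
The function $\varphi$ is real-analytic on $\R^2$, has the sign of $a$, and satisfies $\varphi(a,0)=a$. For $a>0$ it is a strictly decreasing function of $|b|$. Put $c=\varphi(1,1)\in(0,1)$ and
$$
u(s)=(1,s),\qquad w(s)=\frac{1-s}2\,(c,0)+\frac{1+s}2\,(1,1).
$$
Let $M_1=\mathbf H^2\times\mathbf H^2$ and $p_1=(o,o)$. Let $K_1=\ell([0,1])\times\ell([0,1])$, which we identify with $[0,1]^2$, and consider the segment $S=\{(u(s),w(s)):|s|\le1\}\subset T_{p_1}M_1$. The loss
$$
f_1(q_1,q_2)=\max_{v\in S}\langle-v,\exp_{p_1}^{-1}q_1\rangle
$$
is locally Lipschitz in $q_1$ and independent of $q_2$, and its Clarke subdifferential at $p_1$ is $-S$. For the second player take $M_2=\R$, $K_2=\{0\}$ and $f_2=0$. Then $\partial_C^\Delta f$ is upper semicontinuous, and $A_1(p_1,0)=\Gamma\times\{0\}$, where
$$
\Gamma=\{(x(s),y(s)):|s|\le1\},\qquad x=\varphi\circ u,\quad y=\varphi\circ w .
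$$
The function $x$ is even and decreases strictly from $1$ to $c$ on $[0,1]$, while $y(-1)=y(1)=c$. Thus $\Gamma$ is the union of two continuous graphs over $[c,1]$ with common endpoints.

These graphs are distinct. Otherwise $y$ would be even on $[-1,1]$, and so on $\R$ by analyticity. This is impossible, since $y(s)$ has the sign of the first coordinate of $w(s)$, which is a non-constant affine function.

The region strictly between the graphs is therefore a non-empty bounded open set, disjoint from $\Gamma$, whose boundary lies in $\Gamma$. Hence $\Gamma$ separates the plane. By Alexander duality its first \v Cech cohomology is non-zero, so $A_1(p_1,0)$ is neither acyclic nor contractible. Replacing $f_1$ by $f_1/\alpha$ gives the same conclusion for any prescribed $\alpha>0$. \hfill$\diamondsuit$
\end{example}

\begin{thebibliography}{99}

\bibitem{Bac} M. Ba\v c\'ak, Convex Analysis and Optimization in Hadamard Spaces, De Gruyter, Berlin, 2014.

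\bibitem{BH} M.R. Bridson, A. Haefliger, Metric Spaces of Non-Positive Curvature, Springer, Berlin, 1999.

\bibitem{CP} D. Chan, J.S. Pang, The generalized quasi-variational inequality problem, Math. Oper. Res. 7 (1982) 211--222.

\bibitem{Cla} F.H. Clarke, Optimization and Nonsmooth Analysis, Wiley, New York, 1983.

\bibitem{Deb} G. Debreu, Market equilibrium, Proc. Natl. Acad. Sci. USA 42 (1956) 876--878.

\bibitem{HS} P. Hartman, G. Stampacchia, On some non-linear elliptic differential-functional equations, Acta Math. 115 (1966) 271--310.

\bibitem{Kak} S. Kakutani, A generalization of Brouwer's fixed point theorem, Duke Math. J. 8 (1941) 457--459.

\bibitem{Kri} A. Krist\'aly, Nash-type equilibria on Riemannian manifolds: a variational approach, J. Math. Pures Appl. 101 (2014) 660--688. Numbering as in arXiv:1602.04157.

\bibitem{KR} A. Krist\'aly, D. Repov\v s, Metric projections versus non-positive curvature, arXiv:1602.04178.

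\bibitem{LWLY} C. Li, X. Wang, G. L\'opez, J.-C. Yao, Equilibrium problems on Riemannian manifolds with applications, arXiv:1801.02752.

\bibitem{LY} C. Li, J.-C. Yao, Variational inequalities for set-valued vector fields on Riemannian manifolds: convexity of the solution set and the proximal point algorithm, SIAM J. Control Optim. 50 (2012) 2486--2514.

\bibitem{Nash} J.F. Nash, Equilibrium points in $n$-person games, Proc. Natl. Acad. Sci. USA 36 (1950) 48--49.

\bibitem{Nem99} S.Z. N\'emeth, Monotonicity of the complementary vector field of a nonexpansive map, Acta Math. Hungar. 84 (1999) 189--197.

\bibitem{Nem} S.Z. N\'emeth, Variational inequalities on Hadamard manifolds, Nonlinear Anal. 52 (2003) 1491--1498.

\bibitem{Sai} R. Saigal, Extension of the generalized complementarity problem, Math. Oper. Res. 1 (1976) 260--266.

\bibitem{Sak} T. Sakai, Riemannian Geometry, American Mathematical Society, Providence, RI, 1996.

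\bibitem{XW} Y.S. Xia, J. Wang, On the stability of globally projected dynamical systems, J. Optim. Theory Appl. 106 (2000) 129--150.

\end{thebibliography}

\end{document}
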